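\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{The min-max principle for operators with gaps:\\ a linear lift, the optimal gap condition and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the min-max theorem of Dolbeault, Esteban and S\'er\'e to an inequality valid for each trial vector. A single linear map lifts all trial vectors to the upper spectral subspace, and the Rayleigh quotient of the lift lies below the min-max functional. This holds under an optimal gap condition, weaker than both theirs and that of Griesemer and Siedentop. With no gap condition we identify all the levels. We also obtain formulas for sums of eigenvalues and a stability estimate with the best constant. The results apply to Dirac operators up to the critical Coulomb coupling.
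\end{abstract}

\noindent{\bf AMS Subject Classification:} 47A75; 47B25, 49R05, 81Q10.

\noindent{\bf Keywords:} spectral gaps, min-max, Schur complement, Ky Fan and Wielandt principles, Eckart's inequality, Dirac operators.

\section{Introduction}

We show in this paper that the min-max principle in a spectral gap reduces, through a linear map, to the Rayleigh--Ritz principle for a semibounded operator.

Let $A$ be self-adjoint in a complex Hilbert space $\cH$, with domain $D(A)$ and form domain $\cF(A)$. Forms are linear in their second argument. Let $\cH=\cH_+\oplus\cH_-$ be an orthogonal splitting, with projectors $\Lambda_\pm$. Consider a Hermitian form $q$ on a subspace $\cD\subset\cH$, and put $F_+=\Lambda_+\cD$, $F_-=\cD\cap\cH_-$. We assume:
\begin{itemize}
\item[$(i)$] $\cD$ contains a core $F$ of $A$, and $q(x,v)=(Ax,v)$ for $x\in F$, $v\in\cD$.
\item[$(ii)$] $F_-\ne\{0\}$ and $a:=\sup_{y\in F_-\setminus\{0\}}q(y)/\|y\|^2<+\infty$.
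\end{itemize}
The choice $\cD=D(A)$ always satisfies $(i)$. The setting of Dolbeault, Esteban and S\'er\'e \cite{DES} is $\cD=\Lambda_+F\oplus\Lambda_-F\subset\cF(A)$. For subspaces $V\subset F_+$ we set
\begin{equation}\label{minmax}
\lambda(V)=\sup_{x\in\cD\setminus\{0\},\ \Lambda_+x\in V}\frac{q(x)}{\|x\|^2},\qquad
\lambda_k=\inf_{\dim V=k}\lambda(V),
\end{equation}
and $\lambda(x_+)=\lambda(\C x_+)$. These numbers are at least $a$. For $E>a$, let
\[
Q_E(x_+)=\sup\{q(x)-E\|x\|^2:\ x\in\cD,\ \Lambda_+x=x_+\}.
\]
We shall see that the vectors $x$ with $Q_E(\Lambda_+x)<\infty$ form a subspace, independent of $E$ and containing $F+F_-$. The other vectors have $\lambda(\Lambda_+x)=+\infty$ and play no role in $\lambda_k$. We therefore replace $\cD$ by this subspace; in the setting of \cite{DES} this changes nothing. Then $Q_E$ is a quadratic form on $F_+$, and so is, for $\eps>0$,
\[
s_\eps(x_+):=Q_{a+\eps}(x_+)+\eps\|x_+\|^2
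=\sup_{\Lambda_+x=x_+}\big(q(x)-a\|x\|^2-\eps\|\Lambda_-x\|^2\big).
\]
Denote by $\ind$ the supremum of the dimensions of the subspaces on which a form is negative definite, and let
\[
\kappa=\min_{\eps>0}\ \ind s_\eps\in\{0,1,\dots,\infty\}.
\]
The gap condition of \cite{DES} is
\begin{itemize}
\item[$(iii)$] $\lambda_1>a$,
\end{itemize}
which means that $Q_{a+\eps}\ge0$ for some $\eps>0$. We weaken it to $\kappa=0$, that is,
\begin{itemize}
\item[$(iii_0)$] $s_\eps\ge0$ for some $\eps>0$.
\end{itemize}

Let $N=\ker(A-a)\cap\cH_+$, and let $A^+$ be the part of $A$ in the reducing subspace
\[
\cK=\chi_{(a,\infty)}(A)\cH\oplus N .
\]
Let $\mu_1\le\mu_2\le\dots$ be the Rayleigh--Ritz levels of $A^+$. Thus $\mu_k$ is the $k$-th eigenvalue of $A^+$ below its essential spectrum if there is one, and $\inf\sigma_{\rm ess}(A^+)$ otherwise. Throughout, $\inf\emptyset=+\infty$.

\begin{theorem}\label{main}
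Assume $(i)$ and $(ii)$.

{\bf (a)} If $(iii_0)$ holds, there is a linear map $X:F_+\to\cF(A^+)$, whose range is a form core of $A^+$, such that
\begin{equation}\label{lift}
\Lambda_+Xx_+=x_+,\qquad \big(Xx_+,(A-E)Xx_+\big)\le Q_E(x_+)
\end{equation}
for all $x_+\in F_+$ and all $E>a$. In particular,
\begin{equation}\label{pointwise}
\lambda(x_+)\ \ge\ \frac{(Xx_+,AXx_+)}{\|Xx_+\|^2}\qquad\text{for every }x_+\in F_+\setminus\{0\}.
\end{equation}

{\bf (b)} In all cases, $\lambda_k=a$ for $k\le\kappa$ and $\lambda_k=\mu_{k-\kappa}$ for $k>\kappa$. Hence, unless every $\mu_k$ equals $a$, condition $(iii_0)$ is necessary and sufficient for $\lambda_k=\mu_k$ to hold for all $k$.
\end{theorem}

Under $(iii)$ we get $\mu_1>a$, so $N=\{0\}$, and the equalities $\lambda_k=\mu_k$ are Theorem 1.1 of \cite{DES}. These equalities see nothing beyond the first point of the essential spectrum above $a$. Part (a) concerns the whole of $A^+$, continuous spectrum included, and it keeps its content when there is no spectral gap.

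Formula \eqref{minmax} goes back to Talman \cite{Ta} for Dirac operators. Its first abstract version is due to Griesemer and Siedentop \cite{GS}. They take $D(A)\subset\cD$ and $\Lambda_\pm\cD\subset\cD$, assume $q(x_+)>a\|x_+\|^2$ for $x_+\ne0$, and require $(|A|+1)^{1/2}\chi_{(-\infty,a]}(A)\Lambda_+$ to be bounded. It is pointed out in \cite{DES} that this result is not covered by $(iii)$. Their positivity assumption gives $(iii_0)$ and $N=\{0\}$ at once. So Theorem \ref{main} contains both results, and the boundedness assumption of \cite{GS} can be dropped. Other sufficient conditions are given in \cite{GLS,Se}.

Schimmer, Solovej and Tokus \cite{SST} found closability problems in the proof of \cite{DES}. The erratum to \cite{DES} solves them under the stronger assumption $\Lambda_\pm F\subset D(A)$. The closest later result is \cite{DES23}, also in the operator setting, where finitely many levels may equal $a$. Part (b) extends its eigenvalue formula and identifies the shift. The papers \cite{SST,DES23} also construct self-adjoint extensions, which we do not do. Condition $(i)$ is modelled on the form setting of Morozov and M\"uller \cite{MM}. Our proof uses no closability, so it covers that setting and the original statement of \cite{DES}.

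Lifts such as $X$ are classical when $\cK$ is the graph of a bounded operator on $\cH_+$. This is known under separation or dominance assumptions on the blocks of $A$ \cite{AL,LT,St,Cu}. Here $\cK$ need not be a graph at all: an example in Section 4 has its ground state in $\cH_-$. The example also shows that the operator $L_E$ of \cite{DES} can fail to be closable, as the erratum suspected.

Section 2 contains the proof of Theorem \ref{main}. In Section 3 we prove the analogues of the Ky Fan and Wielandt principles, and a stability estimate. In its simplest case, if $\mu'$ is the next point of the spectrum after $\mu_1$ and $z$ is the unit vector realizing $\lambda=\lambda(x_+)$, it reads
\begin{equation}\label{eckart}
\dist\big(z,\ker(A-\mu_1)\big)^2\ \le\ \frac{\lambda-\mu_1}{\mu'-\mu_1}\cdot\frac{\mu'-a}{\lambda-a}.
\end{equation}
The first factor is Eckart's bound \cite{Ec} for semibounded operators, and the second cannot be improved. Section 4 treats Dirac operators and gives two counterexamples.

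\section{Proof of Theorem \ref{main}}

We translate $A$ and $q$ so that $a=0$, and write $q_E=q-E(\cdot,\cdot)$. At first only $(i)$ and $(ii)$ are assumed. The form $Q_E$ and its maximizers come from \cite{DES}, but we do not embed the completion of $F_-$ in $\cH$.

Let $Y$ be the completion of $F_-$ for the norm $(-q_1)^{1/2}$. The inclusion extends to a bounded map $j:Y\to\cH_-$, which may have a kernel. The form $-q$ extends to a form $b\ge0$ on $Y$, and the forms $b_E=b+E\|j\cdot\|^2$, $E>0$, define equivalent norms. For $x\in\cD$,
\[
Q_E(\Lambda_+x)=q_E(x)+\sup_{y\in F_-}\big(2\re q_E(x,y)-b_E(y)\big).
\]
This is finite if and only if $q(x,\cdot)$ is continuous on $F_-$ for the norm of $Y$. That condition is linear in $x$, does not involve $E$, and holds on $F+F_-$, as announced.

Let $\widehat\cD=\cD+Y$ be the quotient of $\cD\times Y$ in which the two copies of $F_-$ are identified. The inclusion $j$ and the forms $q$ and $q_E=q-E(j\cdot,j\cdot)$ extend to $\widehat\cD$, and $q(x,v)=(Ax,jv)$ for $x\in F$, $v\in\widehat\cD$. The kernel of $\Lambda_+j$ is $Y$. By the Riesz theorem there is a unique linear map $\Gamma_E:F_+\to\widehat\cD$ with $\Lambda_+j\Gamma_E=\mathrm{id}$ and $q_E(\Gamma_Ex_+,y)=0$ for all $y\in Y$. It satisfies
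\begin{equation}\label{square}
Q_E(x_+)=q_E(\Gamma_Ex_+),\qquad q_E(\Gamma_Ex_++y)=Q_E(x_+)-b_E(y).
\end{equation}
In the notation of \cite{DES}, $j\Gamma_E=1+L_E$.

Define a bounded operator $0\le R_E\le\Lambda_-/E$ by $(f,R_Ef)=\max_{y\in Y}\big(2\re(f,jy)-b_E(y)\big)$. For $u\in D(A)$ put
\begin{equation}\label{S}
S_E(u)=(u,(A-E)u)+\big((A-E)u,R_E(A-E)u\big).
\end{equation}
This form is continuous for the graph norm. For $x\in F$ and $x_+\in F_+$ we have
\begin{gather}
Q_E(\Lambda_+x)=S_E(x),\qquad Q_E(x_+,\Lambda_+x)=(j\Gamma_Ex_+,(A-E)x),\label{core}\\
j\Gamma_E\Lambda_+x=x+R_E(A-E)x,\qquad b_E(\Gamma_E\Lambda_+x-x)\le E^{-1}\|(A-E)x\|^2.\label{core2}
\end{gather}

\begin{lemma}\label{count}
Assume $(i)$ and $(ii)$.

{\bf (a)} For $E>0$ and $\dim V<\infty$, one has $\lambda(V)<E$ if and only if $Q_E$ is negative definite on $V$. Hence $\lambda_k<E$ if and only if $\ind Q_E\ge k$.

{\bf (b)} If $\mu_k<\infty$ and $\delta>0$, there are $V_1\subset\dots\subset V_k\subset F_+$ with $\dim V_i=i$ and $\lambda(V_i)<\mu_i+\delta$. In particular $\lambda_k\le\mu_k$.
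\end{lemma}

\begin{proof}
(a) If $\lambda(V)<E$, then $Q_E\le(\lambda(V)-E)\|\cdot\|^2$ on $V$. Conversely, $E\mapsto Q_E(x_+)$ is convex and finite, hence continuous. If $Q_E$ is negative definite on $V$, so is $Q_{E'}$ for some $E'\in(0,E)$, and then $\lambda(V)\le E'$.

(b) (Compare \cite{GS}.) Let $u=u'+n\ne0$, with $u'\in\chi_{(0,E)}(A)\cH$ and $n\in N$. Since $\Lambda_-n=0$,
\[
S_E(u)\le E^{-1}(Au',(A-E)u')-E\|n\|^2<0 .
\]
Thus there are independent $u_1,\dots,u_k\in D(A^+)$ such that $S_{\mu_i+\delta}$ is negative definite on the span of $u_1,\dots,u_i$, for each $i$. This persists if each $u_i$ is replaced by a vector $x_i\in F$ close enough in graph norm. By \eqref{core} and (a), the span $V_i$ of $\Lambda_+x_1,\dots,\Lambda_+x_i$ has the required properties.
\end{proof}

We now assume $(iii_0)$, fix $\eps$ with $s_\eps\ge0$, and put $J=\Lambda_+-\Lambda_-$ and $N_-=\ker A\cap\cH_-$.

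\begin{lemma}\label{kernel}
One has $\ker A=N\oplus N_-$. There is a bounded linear map $\iota:N_-\to Y$ such that $j\iota n=n$ and $q(v,\iota n)=0$ for all $n\in N_-$, $v\in\widehat\cD$.
\end{lemma}

\begin{proof}
By \eqref{core}, the density of $F$ and the bound $R_\eps\le\Lambda_-/\eps$,
\begin{equation}\label{accr}
0\le S_\eps(u)+\eps\|\Lambda_+u\|^2\le\re(Au,Ju)+\eps^{-1}\|\Lambda_-Au\|^2,\qquad u\in D(A).
\end{equation}
Replace $u$ by $u+\tau n$, with $n\in\ker A$ and $\tau\in\C$ arbitrary. This gives $(Au,Jn)=0$ for all $u$. So $J$ preserves $\ker A$, which is the first claim.

For $n\in N_-$, \eqref{accr} gives
\[
0\le S_\eps(n)=\max_{y\in Y}\big(-b(y)-\eps\|n+jy\|^2\big).
\]
Hence $S_\eps(n)=0$, and there is $\iota n\in Y$ with $b(\iota n)=0$ and $j\iota n=n$. As $j$ is isometric on the null space of $b$, the map $\iota$ is linear and isometric. By the Cauchy--Schwarz inequality, $q(y,\iota n)=0$ for $y\in Y$.

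Take $x_m\in F$ tending to $n$ in graph norm. Then $s_\eps(\Lambda_+x_m)\to0$. Since $s_\eps\ge0$, we get $s_\eps(x_+,\Lambda_+x_m)\to0$ for every $x_+\in F_+$. By \eqref{core} this means $(j\Gamma_\eps x_+,n)=0$. Therefore $q(\Gamma_\eps x_+,\iota n)=q_\eps(\Gamma_\eps x_+,\iota n)=0$. Finally, $\widehat\cD=\Gamma_\eps F_++Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
We construct a linear map $\widehat X:F_+\to\widehat\cD$ such that $X=j\widehat X$ takes values in $\cF(A^+)$ and
\begin{equation}\label{hat}
\Lambda_+Xx_+=x_+,\qquad (Xx_+,AXx_+)\le q(\widehat Xx_+).
\end{equation}
Subtracting $E\|Xx_+\|^2$ and using \eqref{square} gives \eqref{lift}. Letting $E\downarrow\lambda(x_+)$ then gives \eqref{pointwise}. We use finite-dimensional approximation, a classical way of finding semidefinite invariant subspaces \cite{AI}, and a variant of the accretivity argument of \cite{LT,Cu}.

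\smallskip
{\sl First step: finite-dimensional lifts.} Consider the pairs $\alpha=(Z,t)$, where $Z$ is a finite-dimensional subspace of $\cD$ and $0<t\le1$. They are directed by increasing $Z$ and decreasing $t$. Put $V=\Lambda_+Z$ and $q^t=q+t\|\Lambda_+\cdot\|^2$. Since $F_-$ is dense in $Y$, we can approximate $\Gamma_\eps$ on a basis of $V$. As $s_\eps\ge0$, this yields a linear map $\Gamma':V\to\cD$ with $\Lambda_+\Gamma'=\mathrm{id}$ and
\begin{equation}\label{approx}
q^t(\Gamma'x_+)-\eps\|\Lambda_-\Gamma'x_+\|^2\ge\tfrac t2\|x_+\|^2,\qquad x_+\in V.
\end{equation}
Let $A_\alpha$ be the Hermitian operator representing $q^t$ on $\cH_\alpha=Z+\Gamma'V$, extended by zero on $\cH_\alpha^\perp$. Let $\cK_\alpha=\chi_{(0,\infty)}(A_\alpha)\cH$. By \eqref{approx}, $\dim\cK_\alpha\ge\dim V$. Since $q^t\le0$ on $F_-$, the map $\Lambda_+:\cK_\alpha\to V$ is injective. It is thus bijective, and we call its inverse $X_\alpha$.

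\smallskip
{\sl Second step: a bound independent of $\alpha$.} Let $u\in\cH_\alpha$. Write $\Gamma'\Lambda_+u=u+y$, with $y\in F_-\cap\cH_\alpha$, and put $y'=\Lambda_-u+y$. From \eqref{approx} and $q(y)\le0$,
\begin{align*}
0&\le(A_\alpha u,u)+2\re(A_\alpha u,y)-\eps\|y'\|^2\\
&=\re(A_\alpha u,Ju)+2\re(A_\alpha u,y')-\eps\|y'\|^2
\ \le\ \re(A_\alpha u,Ju)+\eps^{-1}\|A_\alpha u\|^2 .
\end{align*}
Let $\psi_\alpha=X_\alpha x_+$ and $u(\tau)=e^{-\tau A_\alpha}\psi_\alpha$. The last inequality says that $(u,Ju)+\eps^{-1}(u,A_\alpha u)$ is nonincreasing in $\tau$. It tends to $0$ as $\tau\to+\infty$, so it is nonnegative at $\tau=0$:
\[
\|\psi_\alpha\|^2\le2\|x_+\|^2+\eps^{-1}q^t(\psi_\alpha).
\]
On the other hand, \eqref{square} gives
\[
q^t(\psi_\alpha)+b_{\eps/2}(\psi_\alpha-\Gamma_{\eps/2}x_+)\le Q_{\eps/2}(x_+)+\|x_+\|^2+\tfrac\eps2\|\psi_\alpha\|^2,
\]
and both terms on the left are nonnegative. Combining the two inequalities,
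\begin{equation}\label{bound}
\|\psi_\alpha\|^2+q^t(\psi_\alpha)+\|\psi_\alpha-\Gamma_{\eps/2}x_+\|_Y^2\le C_\eps\big(\|x_+\|^2+|Q_{\eps/2}(x_+)|\big).
\end{equation}

\smallskip
{\sl Third step: the limit.} Take limits along a fixed ultrafilter containing all the tails of the directed set. By \eqref{bound}, $\psi_\alpha-\Gamma_{\eps/2}x_+$ has a weak limit $y$ in $Y$. The vector $\widehat X_0x_+=\Gamma_{\eps/2}x_++y$ depends linearly on $x_+$. Moreover $\psi_\alpha\rightharpoonup\psi:=j\widehat X_0x_+$ in $\cH$, and $\Lambda_+\psi=x_+$. Since $b$ is weakly lower semicontinuous,
\begin{equation}\label{usc}
\lim q^t(\psi_\alpha)\le q(\widehat X_0x_+).
\end{equation}

The orthogonal projectors $\Pi_\alpha$ on $\cH_\alpha$ tend strongly to $1$. For $x\in F$ we eventually have $A_\alpha x=\Pi_\alpha(A+t\Lambda_+)x$, so $A_\alpha x\to Ax$. Hence
\[
\big((A_\alpha\pm i)^{-1}-(A\pm i)^{-1}\big)(A\pm i)x=(A_\alpha\pm i)^{-1}(A-A_\alpha)x\to0 .
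\]
As $F$ is a core, the resolvents converge strongly. By the Stone--Weierstrass theorem, $h(A_\alpha)\to h(A)$ strongly for every real $h\in C_c(\R)$. Therefore $h(A_\alpha)\psi_\alpha\rightharpoonup h(A)\psi$, and
\[
\|h(A)\psi\|^2\le\lim\|h(A_\alpha)\psi_\alpha\|^2 .
\]
Taking $h$ supported in $(-\infty,0)$, we find $\psi\in\chi_{[0,\infty)}(A)\cH$. Letting $h(s)^2$ increase to $\max(s,0)$ and using \eqref{usc}, we find $\psi\in\cF(A)$ and $(\psi,A\psi)\le q(\widehat X_0x_+)$.

Let $n$ be the orthogonal projection of $\psi$ on $N_-$, and set $\widehat Xx_+=\widehat X_0x_+-\iota n$. By Lemma \ref{kernel}, $Xx_+=\psi-n$ belongs to $\cK$ and $q(\widehat Xx_+)=q(\widehat X_0x_+)$. This proves \eqref{hat}.

\smallskip
{\sl Fourth step: the range.} For $x\in F$ let $Mx=\widehat X\Lambda_+x-x\in Y$. By \eqref{core}, \eqref{core2} and \eqref{bound}, $M$ is bounded for the graph norm. Inequality \eqref{hat} reads
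\[
\big(x+jMx,A(x+jMx)\big)\le(x,Ax)+2\re(Ax,jMx)-b(Mx).
\]
So $X\Lambda_+=1+jM$ extends from $F$ to a bounded map $D(A)\to\cF(A^+)$, and the inequality extends to $D(A)$. Let $u\in D(A^+)$. Then $v=jMu$ lies in $\cF(A^+)\cap\cH_-$, and the inequality reduces to $(v,Av)\le-b(Mu)\le0$. Thus $v\in N\cap\cH_-=\{0\}$. So $u$ lies in the closure of $XF_+$ in $\cF(A^+)$, and $XF_+$ is a form core.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
If $\kappa=0$, the injectivity of $X$ and \eqref{pointwise} give $\lambda_k\ge\mu_k$. Equality follows from Lemma \ref{count} (b).

In general $\ind Q_\eps\ge\ind s_\eps\ge\kappa$ for all $\eps>0$, so $\lambda_k=0$ for $k\le\kappa$. If all the $\mu_k$ vanish, so do all the $\lambda_k$. We may thus assume that $\kappa<\infty$ and that some $\mu_k$ is positive. Then $m=\dim N$ is finite, and $A$ has no spectrum in $(0,\eps]$ for small $\eps$. Since $s_\eps$ is nonincreasing in $\eps$, we also have $\ind s_\eps=\kappa$ for small $\eps$. Fix any $\eps$ with these two properties.

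\smallskip
{\sl First step: $\ind Q_\eps=\kappa+m$.} On $\Xi=F_+\times D(A)$ define $\pi(x_+,u)=x_++\Lambda_+u$ and
\[
\cQ(x_+,u)=Q_\eps(x_+)+2\re(j\Gamma_\eps x_+,(A-\eps)u)+S_\eps(u),\qquad \cQ'=\cQ+\eps\|\pi\cdot\|^2 .
\]
By \eqref{core}, $\cQ=Q_\eps\circ\pi$ and $\cQ'=s_\eps\circ\pi$ on $F_+\times F$. By density, $\ind\cQ=\ind Q_\eps$ and $\ind\cQ'=\kappa$.

Let $G=\Lambda_+(A-\eps)^{-1}|_{\cH_+}$, and write $[h]=(0,(A-\eps)^{-1}h)\in\Xi$ for $h\in\cH_+$. As $R_\eps h=0$, the polar form of $\cQ$ satisfies
\[
\cQ(\xi,[h])=(\pi\xi,h)\quad(\xi\in\Xi),\qquad\text{and}\qquad\pi[h]=Gh .
\]
The operator $1+\eps(A-\eps)^{-1}=A(A-\eps)^{-1}$ is nonnegative, with kernel $\ker A$. So $\Theta=(1+\eps G)^{1/2}$ is well defined, with kernel $N$. Let $\Xi_0=\{\xi:\pi\xi\perp N\}$. The decomposition $\Xi=\Xi_0\oplus[N]$ is orthogonal for both forms. On $[N]$, $\cQ$ is negative definite and $\cQ'$ vanishes. It remains to see that $\cQ$ and $\cQ'$ have the same index on $\Xi_0$.

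The operator $\Phi=\eps(1+\Theta)^{-1}$ satisfies $1+\Phi G=\Theta$ and $2\Phi+\Phi G\Phi=\eps$. Hence $T\xi=\xi+[\Phi\pi\xi]$ satisfies
\[
\cQ(T\xi)=\cQ'(\xi),\qquad \pi T\xi=\Theta\pi\xi,\qquad T(\xi+[h])=\xi+[\Phi\pi\xi+\Theta h].
\]
The first two identities give $\ind\cQ'\le\ind\cQ$ on $\Xi_0$. Conversely, let $\xi_1,\dots,\xi_r\in\Xi_0$ have a negative definite Gram matrix for $\cQ$. Since $\Theta$ has dense range in $\cH_+\ominus N$, there are $h_i\perp N$ making $\Phi\pi\xi_i+\Theta h_i$ arbitrarily small. The vectors $\xi_i+[h_i]\in\Xi_0$ then have a negative definite Gram matrix for $\cQ'$.

\smallskip
{\sl Second step: reduction to $\kappa=0$.} Put $d=\kappa+m$. The first step applies to all small $\eps$, so $\lambda_k=0$ for $k\le d$, and $\lambda_{d+1}\ge\eps$. As $\mu_1=\dots=\mu_m=0$, we only have to prove $\lambda_{d+k}=\mu_{m+k}$ for $k\ge1$.

Choose $V_0\subset F_+$ of dimension $d$ with $a':=\lambda(V_0)<\eps$. Replace $\cH_-$ by $\cH_-\oplus V_0$, keeping $\cD$ and $q$. Then $(i)$ and $(ii)$ hold, with $a'$ in place of $a$. The new level $\lambda_k'$ is the infimum of $\lambda(V)$ over the spaces $V\supset V_0$ of dimension $d+k$, so $\lambda'_k\ge\lambda_{d+k}$. If $\lambda_{d+k}<E$, then $Q_E$ is negative definite on $V_0$ and on some space of dimension $d+k$. The latter contains a $k$-dimensional subspace which is $Q_E$-orthogonal to $V_0$. Adding it to $V_0$ gives $\lambda_k'<E$. Hence $\lambda'_k=\lambda_{d+k}>a'$.

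The new splitting thus satisfies $(iii)$. By the case already proved, the $\lambda_k'$ are the Rayleigh--Ritz levels of $A$ on $\chi_{(a',\infty)}(A)\cH=\cK\ominus N$. These are the numbers $\mu_{m+k}$.

Finally, if $\kappa\ge1$ and $\lambda_k=\mu_k$ for all $k$, the formula just proved gives $\mu_k=0$ for all $k$, by induction.
\end{proof}

\begin{remark}
If $A$ has no spectrum in $(a,a+\eps)$, then \eqref{lift} gives $Q_{a+\eps}(x_+)\ge-\eps\|\Pi_Nx_+\|^2$, where $\Pi_N$ is the projector on $N$. In that case $(iii_0)$ is also necessary for the existence of $X$. We make no such claim when the spectrum accumulates at $a$ from above.
\end{remark}

\section{Sums of eigenvalues and a sharp stability estimate}

We begin with the analogues, in a gap, of the principles of Ky Fan and Wielandt. The case $p=1$ of \eqref{wiel} is the formula $\lambda_k=\mu_k$.

\begin{theorem}\label{sums}
Assume $(i)$, $(ii)$, $(iii_0)$ and $\mu_k<\infty$. For $1\le i_1<\dots<i_p=k$,
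\begin{align}
\sum_{r=1}^k\mu_r&=\inf_{\substack{V\subset F_+\\ \dim V=k}}\ \sup_{\Lambda_+x_r\in V}\ \sum_{r=1}^kq(x_r),\label{fan}\\
\sum_{r=1}^p\mu_{i_r}&=\inf_{\substack{V_1\subset\dots\subset V_p\subset F_+\\ \dim V_r=i_r}}\ \sup_{\Lambda_+x_r\in V_r}\ \sum_{r=1}^pq(x_r),\label{wiel}
\end{align}
where the suprema are over orthonormal families in $\cD$.
\end{theorem}

\begin{proof}
Let $\delta>0$ and $\dim V=k$. Approximate $\widehat X$ on $V$ by a linear map $\Gamma':V\to\cD$ with $\Lambda_+\Gamma'=\mathrm{id}$. By \eqref{hat}, we can do this so that the $i$-th eigenvalue $\nu_i$ of $q$ on $\Gamma'V$, in increasing order, is at least $\mu_i-\delta$ for each $i$. Taking the trace shows that the right side of \eqref{fan} is at least the left side. By Wielandt's theorem \cite[Section III.3]{Bh}, any nested subspaces of $\Gamma'V$ of dimensions $i_r$ contain orthonormal vectors $x_r$ with $\sum q(x_r)\ge\sum\nu_{i_r}$. Applied with $V=V_p$ to the spaces $\Gamma'V_r$, this gives the same inequality in \eqref{wiel}.

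For the reverse inequalities, take the spaces $V_1\subset\dots\subset V_k$ of Lemma \ref{count} (b). Those of dimensions $i_1,\dots,i_p$ settle \eqref{wiel}. If $Z\subset\cD$ has dimension $k$ and $\Lambda_+Z\subset V_k$, then $\{x\in Z:\Lambda_+x\in V_i\}$ has dimension at least $i$. So the $i$-th eigenvalue of $q$ on $Z$ is at most $\mu_i+\delta$, which settles \eqref{fan}.
\end{proof}

We now assume $(iii)$ and fix $V\subset F_+$ of dimension $k$. Its \emph{Ritz values} $\ell_1\le\dots\le\ell_k$ are obtained by restricting the infimum in \eqref{minmax} to subspaces of $V$. Thus $\ell_i\ge\mu_i>a$.

For $E<E'$ we have $Q_E-Q_{E'}\ge(E'-E)\|\cdot\|^2$. By Lemma \ref{count} (a), the $i$-th eigenvalue of $Q_E|_V$ therefore vanishes exactly at $E=\ell_i$. So the dimension of the kernel of $Q_\ell|_V$ is the multiplicity of $\ell$ among the $\ell_i$. For $x_i$ in the kernel of $Q_{\ell_i}|_V$, the vectors $\hat z_i=\Gamma_{\ell_i}x_i$ and $z_i=j\hat z_i=x_i+L_{\ell_i}x_i$ satisfy
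\begin{equation}\label{ritz}
q(\hat z_i,v)=\ell_i\,(z_i,jv)\qquad\text{for all }v\in\widehat\cD\text{ with }\Lambda_+jv\in V .
\end{equation}
It follows that vectors $z_i$ belonging to different values are orthogonal. We can thus choose $z_1,\dots,z_k$ orthonormal. We call them the \emph{Ritz vectors} of $V$ and denote their span by $Z$.

\begin{theorem}\label{stab}
Assume $(i)$, $(ii)$, $(iii)$. For $f=\sum c_iz_i$ and $a<E<\mu_1$,
\begin{equation}\label{jensen}
\big(f,(A-E)^{-1}f\big)\ \ge\ \sum_{i=1}^k\frac{|c_i|^2}{\ell_i-E}.
\end{equation}
If $\mu_k<\mu_{k+1}$ and $\psi_1,\dots,\psi_k$ are orthonormal eigenvectors for $\mu_1,\dots,\mu_k$, then
\begin{equation}\label{trace}
\sum_{i=1}^k\Big(\frac1{\mu_i-a}-\frac1{\mu_{k+1}-a}\Big)\dist(\psi_i,Z)^2\ \le\ \sum_{i=1}^k\Big(\frac1{\mu_i-a}-\frac1{\ell_i-a}\Big).
\end{equation}
If $\mu':=\inf\big(\sigma(A)\cap(\mu_1,\infty)\big)$ lies in $(\mu_1,\infty)$, then \eqref{eckart} holds for each pair $(\lambda,z)=(\ell_i,z_i)$.
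\end{theorem}

Note that $\dist(\Lambda_+\psi_i,V)\le\dist(\psi_i,Z)$, so \eqref{trace} controls the trial space as well.

\begin{proof}
Put $\hat z=\sum c_i\hat z_i/(\ell_i-E)$. By \eqref{ritz}, $q_E(\hat z,v)=(f,jv)$ for $v=\hat z$ and for $v\in Y$. Hence, for $x\in F$ and $y\in Y$,
\[
q_E(x-\hat z+y)=q_E(x)-2\re((A-E)x,j\hat z)+(f,j\hat z)+2\re((A-E)x-f,jy)+q_E(y).
\]
The maximum over $y$ is a value of $Q_E$, which is nonnegative because $E<\mu_1=\lambda_1$. So
\[
0\le(x,(A-E)x)-2\re((A-E)x,j\hat z)+(f,j\hat z)+\frac{\|(A-E)x-f\|^2}{E-a}.
\]
Let $x$ tend to $(A-E)^{-1}f$ in graph norm. We get $(f,j\hat z)\le(f,(A-E)^{-1}f)$, which is \eqref{jensen}.

Let $g(s)=1/(s-a)$ for $s>a$ and $g(s)=0$ for $s\le a$. In \eqref{jensen}, drop the negative part of $(A-E)^{-1}$ and let $E\downarrow a$. This gives $g(\ell_r)\le(z_r,g(A)z_r)$. We sum over $r$ and use
\[
g(A)\le g(\mu_{k+1})+\sum_{i\le k}\big(g(\mu_i)-g(\mu_{k+1})\big)(\psi_i,\cdot)\psi_i
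\]
to obtain \eqref{trace}. In the same way,
$g(\lambda)\le g(\mu_1)-(g(\mu_1)-g(\mu'))\dist(z,\ker(A-\mu_1))^2$, which is \eqref{eckart}.
\end{proof}

Inequality \eqref{jensen} is the only constraint on Ritz vectors, in the following sense.

\begin{proposition}\label{converse}
Let $A$ have a bounded inverse and spectrum on both sides of $0$. Let $z_1,\dots,z_k\in D(A)$ be orthonormal, with $(z_i,Az_r)=\ell_i\delta_{ir}$ and $0<\ell_1\le\dots\le\ell_k$. Then \eqref{jensen} holds at $E=0$ if and only if the $(\ell_i,z_i)$ are the Ritz pairs of some $V$, for some splitting with $\cD=D(A)$ and $a\le0<\lambda_1$.
\end{proposition}

\begin{proof}
Ritz pairs satisfy the inequality by Theorem \ref{stab}, letting $E\downarrow0$. Conversely, assume it, and let $Z$ be the span of the $z_i$. For $z=\sum d_iz_i$ and $f=\sum c_iz_i$,
\[
q(z+A^{-1}f)\ge\sum\ell_i^{-1}|\ell_id_i+c_i|^2\ge0 .
\]
Let $P_\pm$ be the positive and negative spectral projectors of $A$, and give $D_\pm=P_\pm D(A)$ the scalar products $\pm q$. Then $Z+A^{-1}Z$ is the graph of a contraction from a finite-dimensional subspace of $D_+$ to $D_-$. Extend it by zero on the orthogonal complement, to obtain $K:D_+\to D_-$. Its adjoint is the contraction $K^*y=-\sum_r(AKe_r,y)e_r$, where $(e_r)$ is a $q$-orthonormal basis of that subspace. This formula defines a bounded operator on $P_-\cH$.

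Set $\cH_-=\{y+K^*y:y\in P_-\cH\}$. Then $F_-=\{y+K^*y:y\in D_-\}$, so $a\le0$. Since $D(A)=D_++F_-$, we have $\lambda_1\ge\inf(\sigma(A)\cap(0,\infty))>0$. Finally, $F_-$ is $q$-orthogonal to $Z+A^{-1}Z$, so $Z$ and $AZ$ lie in $\cH_+$. Hence $\Gamma_E$ is the identity on $V=Z$, and the Ritz pairs of $V$ are the $(\ell_i,z_i)$.
\end{proof}

\begin{remark}[Sharpness]
Fix $0<\mu<\ell<\mu'$, and let $A=\mathrm{diag}(\mu,\mu',-T)$ with $T>0$. Let $z=(\sqrt{p_1},\sqrt{p_2},\sqrt{p_3})$, where
\[
p_1=\frac{\mu(\mu'-\ell)(\ell+T)}{\ell(\mu'-\mu)(\mu+T)},\quad
p_2=\frac{\mu'(\ell-\mu)(\ell+T)}{\ell(\mu'-\mu)(\mu'+T)},\quad
p_3=\frac{T(\ell-\mu)(\mu'-\ell)}{\ell(\mu+T)(\mu'+T)} .
\]
By Lagrange interpolation, $(z,A^rz)=\ell^r$ for $r=-1,0,1$. So Proposition \ref{converse} applies. The space $\cH_-$ is spanned by $z-\ell A^{-1}z$, on which $q$ vanishes; thus $a=0$. As $T\to\infty$, $1-p_1$ tends to $\mu'(\ell-\mu)/(\ell(\mu'-\mu))$. Hence \eqref{eckart} is sharp for all $a<\mu_1<\lambda<\mu'$. Adding $k-1$ eigenvectors with eigenvalues in $(0,\mu]$ to $\cH_+$ and to $V$ shows that \eqref{trace} is sharp for every $k$.
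\end{remark}

\section{Applications and remarks}

\subsection{Talman's min-max for Dirac operators}

Let $H_0=-i\alpha\cdot\nabla+\beta$ act in $L^2(\R^3,\C^4)$, and let $\Lambda_\pm$ be the projectors on the upper and lower components. Let $0\le w(x)\le1/|x|$, and let $A$ be the distinguished self-adjoint extension of $H_0-w$ from $C_c^\infty(\R^3\setminus\{0\},\C^4)$ \cite{EL}. We use two known facts.
\begin{itemize}
\item One has $H^1\subset D(A)$, and the operators $A_n=H_0-w_n$, with $w_n=\min(w,n)$, converge to $A$ in the norm resolvent sense \cite[Theorem 1.1 and Section 1.5]{ELS}.
\item For $\varphi\in C_c^\infty(\R^3,\C^2)$, one has \cite[Section 4.1]{DES}
\begin{equation}\label{hardy}
\int\frac{|\varphi|^2}{|x|}\le\int\frac{|\sigma\cdot\nabla\varphi|^2}{1+1/|x|}+\int|\varphi|^2 .
\end{equation}
\end{itemize}

\begin{theorem}
With $\cD=D(A)$, conditions $(i)$, $(ii)$, $(iii)$ hold and $a=-1$, so Theorems \ref{main}, \ref{sums} and \ref{stab} apply. In particular, every $\varphi\in H^1(\R^3,\C^2)$ is the upper component of a spinor $\psi\in\cF(A)\cap\chi_{(-1,\infty)}(A)L^2$, depending linearly on $\varphi$, such that
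\begin{equation}\label{dirac}
(\psi,(A-E)\psi)\le\int\Big(\frac{|\sigma\cdot\nabla\varphi|^2}{1+E+w}+(1-E-w)|\varphi|^2\Big)\qquad\text{for all }E>-1 .
\end{equation}
\end{theorem}

\begin{proof}
Away from the origin, $A$ acts in the sense of distributions. So $q(y)=-\int(1+w)|y|^2$ on $F_-$, and $F_-$ contains all lower spinors of class $H^1$. Thus $a=-1$, $Y=L^2((1+w)dx)$ and $R_E=(1+E+w)^{-1}\Lambda_-$. By \eqref{S} and \eqref{core}, the right side of \eqref{dirac} is $Q_E(\varphi)$. It remains to check $(iii)$.

The same formulas hold for $A_n$, with the core $C_c^\infty$ as $\cD$. For this operator \eqref{hardy} gives $Q_0\ge0$. By Lemma \ref{count}, $A_n$ has no spectrum in $(-1,0)$. Take $E=-1/2$. Then $Q_E\ge0$, so $S_E\ge0$ on $D(A_n)$, that is,
\[
(A_n-E)^{-1}+(1+E+w_n)^{-1}\Lambda_-\ge0 .
\]
In the limit, $A$ has no spectrum in $(-1,0)$ and $(A-E)^{-1}+R_E\ge0$. So $S_E\ge0$ on $D(A)$, and $\lambda_1\ge-1/2>a$.
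\end{proof}

For $w=\nu/|x|$ with $0<\nu\le1$, the two lowest distinct eigenvalues are $\gamma=\sqrt{1-\nu^2}$ and $\gamma'=\sqrt{(1+\gamma)/2}$ \cite{Th,ELS}. Given $\varphi\in H^1\setminus\{0\}$, let $\lambda$ be the value of $E$ at which the right side of \eqref{dirac} vanishes. Then \eqref{eckart} becomes
\[
\dist\big(z,\ker(A-\gamma)\big)^2\le\frac{(\lambda-\gamma)(1+\gamma')}{(\gamma'-\gamma)(1+\lambda)}\,\|z\|^2,
\qquad z=\Big(\varphi,\ \frac{-i\sigma\cdot\nabla\varphi}{1+\lambda+\nu/|x|}\Big).
\]

\subsection{Two counterexamples}

{\sl The space $\cK$ need not be a graph over $\cH_+$.} Let $\psi,e_1,f_1,e_2,f_2,\dots$ be an orthonormal basis. Let $A$ be the direct sum of the identity on $\C\psi$ and of the matrices
\[
\begin{pmatrix}-2^n&2+2^n\\2+2^n&-2^n\end{pmatrix}
\]
in the bases $(e_n,f_n)$. Let $\cH_+$ be the closed span of the $e_n$, and $\cD$ the algebraic span of the vectors $e_n$ and $f_n+\psi$. Then $\Lambda_\pm\cD\subset\cD\subset D(A)$. Since $A(e_n+f_n)=2(e_n+f_n)$, the vectors
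\[
u_m=\psi+\frac1m\sum_{n\le m}(e_n+f_n)\in\cD
\]
tend to $\psi$ in graph norm. So $\cD$ is a core. By the Cauchy--Schwarz inequality,
\[
q\Big(\sum c_n(f_n+\psi)\Big)=\Big|\sum c_n\Big|^2-\sum2^n|c_n|^2\le0,
\]
and truncations of $c_n=2^{-n}$ show that $a=0$. The vector $\sum c_n(e_n+f_n+\psi)$ has Rayleigh quotient at least $1$, so $\lambda_1\ge1$.

All the assumptions of the erratum to \cite{DES} thus hold, yet the ground state $\psi$ lies in $\cH_-$. Moreover $\Lambda_+u_m\to0$, while by \eqref{core2}
\[
L_E\Lambda_+u_m\to\psi+(1-E)R_E\psi .
\]
The limit is nonzero because $0\le R_E\le1/E$. So $L_E$ is not closable for any $E>0$.

\medskip
{\sl One cannot take $\eps=0$ in $(iii_0)$.} Let $B\ge1$ be an unbounded self-adjoint operator, $\varphi\in\cF(B)\setminus D(B)$ a unit vector, $\Pi$ the projector on $\C\varphi$, and $c>\|B^{1/2}\varphi\|^2$. Take
\[
A=\begin{pmatrix}B-c\Pi&1-\Pi\\1-\Pi&0\end{pmatrix},\qquad\cD=D(A),
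\]
with the splitting given by the blocks. Then $a=0$. As $1-\Pi$ is injective on $D(B)$, we have $N=\{0\}$, and $\sup_{y\in F_-}q(x_++y)=+\infty$ for all $x_+\in F_+\setminus\{0\}$. In particular $\lambda(x_+)>a$ for every such $x_+$. However,
\[
Q_E(x_+)=(x_+,(B-c\Pi-E)x_+)+E^{-1}\|(1-\Pi)x_+\|^2
\]
is negative when $x_+$ is close enough to $\varphi$ in $\cF(B)$, for each $E>0$. So $\lambda_1=0$. Since $Q_1\ge0$ on $F_+\cap\varphi^\perp$, we have $\mu_2\ge\lambda_2\ge1$. Together with $N=\{0\}$, this gives $\mu_1>0=\lambda_1$.

\end{document}
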